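\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Depth and vanishing theorems]{Depth and vanishing theorems for semi log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
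\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We prove a sharp lower bound for the depth of higher direct images of adjoint
sheaves on semi log canonical and quasi-log canonical pairs. Its first case is
the torsion-free theorem of Koll\'ar, Ambro, and Fujino. We deduce flatness and
base change theorems, Koll\'ar's vanishing theorem on degenerate fibers, and a
comparison with pluricanonical sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper strengthens the torsion-free and vanishing theorem of Koll\'ar
\cite{kollar1}, Ambro \cite{ambro}, and Fujino \cite[Theorem 1.1]{fujino}. That
theorem concerns the higher direct images of an adjoint line bundle on a simple
normal crossing pair, and it says where their depth can be zero. We bound the
depth at every point, and we allow arbitrary semi log canonical singularities.
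In particular, the total space need not be Cohen--Macaulay.

\begin{thm}\label{main}
Let $(Y,\Delta)$ be a semi log canonical pair. Let $L$ be a Cartier divisor on
$Y$, or a $\Q$-Cartier Weil divisor with no component in $\Sing Y$. Let
$f:Y\to X$ be a proper morphism such that $L-(K_Y+\Delta)$ is $f$-semi-ample.
Choose a factorization
$$
f:Y\overset{g}{\longrightarrow}Z\overset{h}{\longrightarrow}X
$$
into proper morphisms such that $-L$ is $g$-semi-ample; $g=\mathrm{id}_Y$ is
always allowed. For a scheme theoretic point $x\in X$, put
$$
c(x)=\inf\{\dim\cO_{g(W),z}\mid W\text{ a stratum of }(Y,\Delta),\
z\in g(W),\ h(z)=x\}.
$$
\begin{itemize}
\item[(i)] Assume that $h$ is projective, or that $(Y,\Delta)$ is a simple
normal crossing pair, $L$ is Cartier, and $g=\mathrm{id}_Y$. Then, for all $q$
and $x$,
$$
\depth_xR^qf_*\cO_Y(L)\geq c(x).
$$
\item[(ii)] Without these assumptions, we still have
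$$
\depth_xR^qf_*\cO_Y(L)\geq\max\bigl\{\min\{c(x),2\},\ c(x)-q\bigr\}.
$$
\item[(iii)] Let $\pi:X\to V$ be a projective morphism, and assume that
$L-(K_Y+\Delta)\sim_\R f^*H$ with $H$ a $\pi$-ample $\R$-Cartier $\R$-divisor.
Then $R^p\pi_*R^qf_*\cO_Y(L)=0$ for $p>0$. Suppose in addition that {\rm(i)}
applies, that $V$ is smooth and irreducible, and that $g(W)\to V$ is
equidimensional for every stratum $W$. Then $R^qf_*\cO_Y(L)$ is flat over $V$,
and
$$
R^p\pi_*\bigl(R^qf_*\cO_Y(L)\otimes\pi^*\mathcal B\bigr)=0
$$
for every $p>0$ and every quasi-coherent sheaf $\mathcal B$ on $V$.
\end{itemize}
The same statements hold for a Cartier divisor $L$ on a quasi-log canonical pair
$[Y,\omega]$, with $\omega$ in place of $K_Y+\Delta$.
\end{thm}

The number $c(x)$ is the least codimension of the fiber $h^{-1}(x)$ in the image
of a stratum. It is zero exactly when $x$ is the generic point of some $f(W)$.
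Hence \cite[Theorem 1.1]{fujino} amounts to the bound $\min\{c(x),1\}$ and the
first assertion of (iii), for simple normal crossing pairs.

That theorem has been extended to projective morphisms from semi log canonical
pairs \cite{fujino-slc}, to analytic spaces \cite{fujino-an}, and to very
general spaces of characteristic zero \cite{murayama}; see \cite{ccm} for the
injectivity theorem under K\"ahler morphisms. These extensions control
associated primes, but not higher depth. The closest earlier result on higher
depth is due to Koll\'ar and Kov\'acs \cite{kk}: if $Y$ has rational
singularities and $f$ is projective and equidimensional, then the sheaves
$R^qf_*\omega_Y$ are maximal Cohen--Macaulay. Log canonical singularities need
not be rational, and this is why the strata enter Theorem \ref{main}. For
$f=\mathrm{id}_Y$, $L=0$, and $Y$ normal, Alexeev and Hacon \cite{ah} bound the
depth by the dimensions of the log canonical centers, and in that special case
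their bound exceeds ours by up to two.

The morphism $g$ makes Theorem \ref{main} stronger than a bound by the fiber
dimensions of $f$, even for smooth $Y$. For a log Calabi--Yau fibration we can
take $g=f$, and the fibers of $f$ play no role (Corollary \ref{cy}). For a good
minimal model we can take $Z$ to be the canonical model. This gives
$$
\depth_xR^qf_*\omega_Y\geq\depth_xf_*\omega_Y^{\otimes m}
$$
for large and divisible $m$ (Theorem \ref{pluri}).

\begin{say}[Outline of the proof]
One cannot reduce Theorem \ref{main} to a bound by fiber dimensions on a
resolution of $Y$. As soon as an exceptional divisor lies over $x$, that bound is
at most one. We work on $Z$ instead.

We filter $\cO_Y(L)$, up to a complementary summand, by sheaves $\cG_k$ with two
properties. First, $\cG_k$ comes from a pure Hodge module, and the filtration
comes from a mixed one. Here we follow Fujino, Fujisawa, and Saito \cite{ffs}.
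Second, the Grothendieck {\em dual} of $R^bg_*\cG_k$ is a summand of a complex to
which the torsion-free theorem applies. This bounds the depth of $R^bg_*\cG_k$.
The use of torsion-freeness on the dual side goes back to
\cite[Section 3]{kollar2} and \cite{ah}, and the splitting behind it is modeled
on \cite{kovacs} and \cite{fl}.

It remains to show that $R^ah_*$ preserves such depth bounds for pure Hodge
modules. For projective $h$ we split a Gysin map, as in \cite{kk}. For proper $h$
we represent cohomology classes by differential forms, as in \cite{takegoshi};
the depth two argument there is close to \cite{ks}.
\end{say}

The bound in (i) is sharp, and the smaller strata cannot be ignored.

\begin{ex}
Fix $c\geq0$ and $q\geq1$. Let $f:Y\to X=\mathbb A^{c+q+1}$ be the blow-up of a
linear subspace $X'$ of dimension $c$, with exceptional divisor $E$. Take
$\Delta=E$, $L=K_Y+E$, and $g=\mathrm{id}_Y$. Then
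$$
R^qf_*\cO_Y(L)\simeq R^qf_*\omega_E\simeq\omega_{X'}
$$
has depth $c$ at each closed point $x\in X'$. The fiber over $x$ has codimension
$c$ in $E$ and $c+1$ in $Y$, so $c(x)=c$. For $q=0$, see Remark \ref{sharp}.
\end{ex}

\begin{rem}
One would like (i) to hold for every proper $h$. We have neither proved nor
disproved this. By (ii), only the case $q\geq1$ and $c(x)\geq3$ remains. In
particular, (i) holds for every proper $h$ when $\dim X\leq2$.
\end{rem}

Section \ref{sec2} contains the definitions and the facts on depth and Hodge
modules that we use. Theorem \ref{main} is proved in Section \ref{sec3}.
Section \ref{sec4} applies it to equidimensional families, and Section
\ref{sec5} to log Calabi--Yau fibrations and canonical models.

A {\em variety} is a reduced separated scheme of finite type over $\mathbb C$,
possibly reducible. Points need not be closed, and $\inf\emptyset=\infty$. A
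morphism $T\to V$ of irreducible varieties is {\em equidimensional} if all its
non-empty fibers have dimension $\dim T-\dim V$.

\section{Preliminaries}\label{sec2}

We begin with the three kinds of pairs.

\begin{defn}[Simple normal crossing pairs]\label{snc}
As in \cite[Definition 2.6]{fujino}, a pair $(Y,D)$ is {\em simple normal
crossing} if, Zariski locally, $Y=(x_1\cdots x_p=0)$ in a smooth variety with
coordinates $x_1,\dots,x_p,y_1,\dots,y_r$, and $D=\sum\alpha_j(y_j=0)|_Y$ with
$\alpha_j\in\R$. Any $\R$-Cartier $\R$-divisor supported in $D$ has the same
local form, so its round-down is Cartier (cf.~\cite[Remark 2.11]{fujino}).

Suppose that $\alpha_j\leq1$ for all $j$, and put $S=D^{=1}$. The {\em strata} of
$(Y,D)$ are the irreducible components of the intersections of irreducible
components of $Y$ and of $S$. A stratum $W$ is smooth. The formula
$K_W+S_W=(K_Y+S)|_W$ defines a reduced simple normal crossing divisor $S_W$, and
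the strata of $(W,S_W)$ are the strata of $(Y,D)$ contained in $W$.
\end{defn}

\begin{defn}[Semi log canonical and quasi-log canonical pairs]\label{pairs}
Let $Y$ be an equidimensional $S_2$ variety which is normal crossing in
codimension one. Let $\Delta$ be an effective $\R$-divisor with no component in
$\Sing Y$ such that $K_Y+\Delta$ is $\R$-Cartier. On the normalization
$\nu:Y^\nu\to Y$ write $K_{Y^\nu}+\Delta^\nu=\nu^*(K_Y+\Delta)$. The pair
$(Y,\Delta)$ is {\em semi log canonical} if $(Y^\nu,\Delta^\nu)$ is log
canonical. Its {\em strata} are the irreducible components of $Y$ and the images
of the log canonical centers of $(Y^\nu,\Delta^\nu)$.

A {\em quasi-log canonical pair} $[Y,\omega]$ consists of a variety $Y$, an
$\R$-Cartier $\R$-divisor $\omega$, and a proper morphism $\rho:(Y',B)\to Y$ from
a globally embedded simple normal crossing pair, such that the coefficients of
$B$ are at most one, $K_{Y'}+B\sim_\R\rho^*\omega$, and the natural map
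$\cO_Y\to\rho_*\cO_{Y'}(\lceil-B^{<1}\rceil)$ is an isomorphism (see \cite{fl}).
Its {\em strata} are the images of the strata of $(Y',B)$.
\end{defn}

An $\R$-Cartier $\R$-divisor is (relatively) {\em semi-ample} if it is
$\R$-linearly equivalent to a non-negative combination of (relatively) semi-ample
Cartier divisors.

\begin{say}[Depth]\label{depth}
For a bounded complex $C$ with coherent cohomology, put
$$
\depth_xC=\inf\{i\mid H^i_{\mathfrak m_x}(C_x)\neq0\}.
$$
A {\em summand} of $C$ means a direct summand in the derived category. Lower
bounds for the depth pass to summands and to extensions.

Let $T$ be a closed subset of a noetherian scheme $Z$, and suppose that
$\depth_zC\geq c$ for all $z\in T$. Then the minimal injective resolution of $C$
has no non-zero section supported in $T$ in degrees less than $c$. Hence
$R\underline\Gamma_TC$ has no cohomology in these degrees, and $H^i_T(Z,C)=0$ for
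$i<c$. If $h:Z\to X$ is proper, we apply this to the closed fiber of
$Z\times_X\Spec\cO_{X,x}$ and obtain
\begin{equation}\label{push}
\depth_xRh_*C\geq\inf_{h(z)=x}\depth_zC.
\end{equation}
\end{say}

\begin{lem}\label{dual}
Let $\cE$ be a coherent sheaf on a variety $Z$, and let $\Sigma$ be a finite set
of irreducible closed subsets. Suppose that the support of each
$\mathcal Ext^j(\cE,\omega_Z^\bullet)$ is a union of members of $\Sigma$. Then
$$
\depth_z\cE\geq\inf\{\dim\cO_{T,z}\mid z\in T\in\Sigma\}
\quad\text{for all }z\in Z.
$$
\end{lem}
\begin{proof}
Let $e=\dim\overline{\{z\}}$, and suppose that $H^i_{\mathfrak m_z}(\cE_z)\neq0$.
By local duality, $z$ lies in the support of
$\mathcal Ext^{-i-e}(\cE,\omega_Z^\bullet)$. This support has dimension at most
$i+e$. So $z$ lies in some $T\in\Sigma$ with $\dim\cO_{T,z}=\dim T-e\leq i$.
\end{proof}

\begin{lem}\label{flat}
Let $\pi:X\to V$ be a morphism to a smooth irreducible variety of dimension $d$.
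Let $\cE$ be a coherent sheaf on $X$ such that $\depth_x\cE\geq d$ whenever
$\pi(x)$ is a closed point. Then $\cE$ is flat over $V$.
\end{lem}
\begin{proof}
Let $t_1,\dots,t_d$ be local coordinates at a closed point $v$. The depth of
$\cE$ along $\pi^{-1}(v)$ is at least $d$. So the Koszul complex of
$t_1,\dots,t_d$ on $\cE_x$ has no higher homology for $x\in\pi^{-1}(v)$. Thus
$\operatorname{Tor}_1^{\cO_{V,v}}(\cE_x,\mathbb C)=0$, and the local criterion of
flatness applies.
\end{proof}

Next we list what we need from Saito's theory \cite{saito1}, \cite{saito2},
\cite{saito3}. A convenient summary is \cite[Sections 2 and 3]{park}.

\begin{say}[Mixed Hodge modules]\label{mhm}
We use right $\mathcal D$-modules. On each variety there are exact functors
$\gr_p=\Gr^F_p\mathrm{DR}$ from complexes of mixed Hodge modules to complexes
with coherent cohomology. They satisfy $\gr_p(M(k))=\gr_{p-k}(M)$. In a local
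embedding into a smooth variety with tangent sheaf $\mathcal T$,
\begin{equation}\label{dr}
\gr_p(M)=\bigl[\cdots\to\Gr^F_{p-2}M\otimes{\textstyle\bigwedge^2}\mathcal T
\to\Gr^F_{p-1}M\otimes\mathcal T\to\Gr^F_pM\bigr],
\end{equation}
with the last term in degree zero.
\begin{itemize}
\item[(a)] Morphisms are strict for the Hodge and weight filtrations. Pure Hodge
modules of weight $w$ form a semisimple category, and a polarization gives
$\D M\simeq M(w)$. The functors $f_*$ and $f^!$ do not decrease weights.
\item[(b)] If $f$ is proper, then $f_*$ commutes with $\D$, and
$\gr_pf_*\simeq Rf_*\gr_p$. If moreover $M$ is pure of weight $w$, then
$H^qf_*M$ is pure of weight $w+q$, and $f_*M\simeq\bigoplus_qH^qf_*M[-q]$.
\item[(c)] If $j$ is an open embedding of quasi-projective varieties and
$\gr_pK=0$ for all $p<0$, then $\gr_pj_*K=0$ for all $p<0$
(see \cite[Lemma 3.4]{park}).
\item[(d)] Let $W$ have pure dimension $d$ and quotient singularities. Then
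$E=\D(\Q^H_W[d])$ is a pure Hodge module, and
$\gr_a(E)\simeq\Omega_W^{[d-a]}[a]$ (see \cite[Section 5]{dubois} and
\cite{saito3}). The sheaves $\Omega_W^{[i]}$ of reflexive forms are maximal
Cohen--Macaulay, being locally the invariants of a free module.
\item[(e)] Let $(Y,S)$ be a simple normal crossing pair of dimension $n$ with $S$
reduced, and let $j:Y\setminus S\to Y$ be the inclusion. Then $j_!\Q^H[n]$ is a
mixed Hodge module whose graded piece of weight $d$ is the sum of the $\Q^H_W[d]$
over the strata $W$ of dimension $d$. Its dual has $F_{-1}=0$ and
$F_0=\omega_Y(S)$, the identification being the tautological one on the smooth
locus of $Y\setminus S$ (see \cite[Theorem 1 and (2.2.5)]{ffs}).
\end{itemize}
By \eqref{dr} and strictness, a complex $K$ has $\gr_pK=0$ for all $p<0$ if and
only if $F_{-1}H^qK=0$ for all $q$. In that case the $q$-th cohomology sheaf of
$\gr_0K$ is $F_0H^qK$.
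\end{say}

\begin{say}[Eigensheaves]\label{eigen}
Fix a finite cyclic group $\mu_m$ and a character $\chi$ of it. Let $\bM(X)$ be
the abelian category of mixed Hodge modules $M$ on $X$ with $F_{-1}M=0$, equipped
with an action of $\mu_m$. A superscript $\chi$ denotes the $\chi$-eigenpart. Put
$$
\Phi(M)=(F_0M)^\chi=\gr_0^\chi(M).
$$
This is an exact functor to coherent sheaves. For proper $f$, the functors
$H^qf_*$ preserve these categories by \ref{mhm} (b), and
$$
\Phi(H^qf_*M)\simeq R^qf_*\Phi(M)
$$
functorially in $M$. Polarizations, retractions, and decompositions inducing the
identity on cohomology can all be averaged over $\mu_m$. So the isomorphisms and
splittings in \ref{mhm} (a) and (b) may be taken equivariant. In particular,
every subquotient of a pure $M\in\bM(X)$ is isomorphic to a summand of $M$, and
\begin{equation}\label{formal}
Rf_*\Phi(M)\simeq\bigoplus_qR^qf_*\Phi(M)[-q]\quad\text{for pure }M.
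\end{equation}
\end{say}

\begin{lem}[{cf.~\cite[Corollary 1]{ffs}}]\label{filt}
Let $f:Y\to X$ be proper, and let $M=M^0\supset\cdots\supset M^r=0$ be a
filtration in $\bM(Y)$ with pure quotients $E_k=M^{k-1}/M^k$. Let $N^k$ be the
image of $H^qf_*M^k\to H^qf_*M$. Then $N^{k-1}/N^k$ is isomorphic to a summand of
$H^qf_*E_k$. Hence $R^qf_*\Phi(M)$ is an iterated extension of summands of the
sheaves $R^qf_*\Phi(E_k)$.
\end{lem}
\begin{proof}
The module $N^{k-1}/N^k$ is a quotient of the cokernel of
$H^qf_*M^k\to H^qf_*M^{k-1}$. This cokernel embeds in the pure module
$H^qf_*E_k$. Now use \ref{eigen}.
\end{proof}

\section{Depth and vanishing theorems}\label{sec3}

We use the following case of the theorem that we are extending.

\begin{thm}[{\cite[Theorem 1.1]{fujino}}]\label{known}
Let $W$ be smooth and irreducible, let $D$ be a boundary $\R$-divisor on $W$ with
simple normal crossing support, and let $\phi:W\to X$ be proper. Let $N$ be a
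Cartier divisor such that $N-(K_W+D)$ is $\phi$-semi-ample.
\begin{itemize}
\item[(i)] Each associated point of $R^q\phi_*\cO_W(N)$ is the generic point of
the image of a stratum of $(W,D)$.
\item[(ii)] If $\pi:X\to V$ is projective and $N-(K_W+D)\sim_\R\phi^*H$ with $H$
$\pi$-ample, then $R^p\pi_*R^q\phi_*\cO_W(N)=0$ for $p>0$.
\end{itemize}
\end{thm}

We first treat pure Hodge modules. In the next two propositions, $h:Z\to X$ is a
proper morphism, $E\in\bM(Z)$ is pure of weight $w$, and $\cE=\Phi(E)$. We fix
$x\in X$ and an integer $c\geq0$ such that
$$
\depth_z\cE\geq c\quad\text{for all }z\in h^{-1}(x).
$$

\begin{prop}\label{proj}
If $h$ is projective, then $\depth_xR^ah_*\cE\geq c$ for all $a\geq0$.
\end{prop}
\begin{proof}
We may assume that $X$ is affine. Put $Z_{(x)}=Z\times_X\Spec\cO_{X,x}$.

\setcounter{step}{0}
\begin{step}
We choose $t_1,\dots,t_c\in\mathfrak m_x$ such that $t_{i+1}$ is a
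non-zero-divisor on $\cE/(t_1,\dots,t_i)\cE$ over $Z_{(x)}$. This is possible by
prime avoidance, because for $i<c$ that quotient has positive depth along
$h^{-1}(x)$, and so has no associated point over $x$.

Next we choose sections $s_1,\dots,s_a$ of positive powers of an ample line
bundle on $Z$ such that $s_{j+1}$ vanishes at no associated point of
$\cE/(t_1,\dots,t_c,s_1,\dots,s_j)\cE$. Let $T$ be their common zero set. Then
$Z\setminus T$ is a union of $a$ affine open sets, and
\begin{equation}\label{deep}
\depth_z\cE\geq c+a\quad\text{for all }z\in T\cap h^{-1}(x).
\end{equation}
Regular sequences over a local ring can be permuted, so $s_1,\dots,s_a$ is
regular on $\cE$ at these points. Since $h$ is proper, every point of
$T\cap Z_{(x)}$ specializes to one of them. Hence $R\underline\Gamma_T\cE$ has no
cohomology in degrees less than $a$ on $Z_{(x)}$.
\end{step}

\begin{step}
Let $i:T\to Z$ and $j:Z\setminus T\to Z$ be the inclusions, and put $K=i_*i^!E$.
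Artin's vanishing theorem and the Mayer--Vietoris sequence give
$H^b(hj)_*j^*E=0$ for $b\geq a$. Therefore
$$
H^ah_*K\to H^ah_*E
$$
is surjective. The source has weights at least $w+a$, and the target is pure of
weight $w+a$. By strictness, the part of the source of weight $w+a$ is a pure
submodule which maps onto the target. So the map has an equivariant section.

By \ref{mhm} (c), $\gr_pK=0$ for $p<0$. Applying $\Phi$, we see that
$R^ah_*\gr_0^\chi K\to R^ah_*\cE$ has a section. The cohomology of $\gr_0^\chi K$
is supported in $T$, so $\gr_0^\chi K\to\cE$ factors through
$R\underline\Gamma_T\cE$. Thus
$$
R^ah_*R\underline\Gamma_T\cE\to R^ah_*\cE
$$
also has a section.
\end{step}

\begin{step}
Localize at $x$ and put $C=Rh_*R\underline\Gamma_T\cE[a]$. By Step 1, $C$ has no
cohomology in negative degrees. Step 2 and \eqref{formal} then give maps
$$
R^ah_*\cE\to H^0(C)\to C\to Rh_*\cE[a]\to R^ah_*\cE
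$$
whose composition is the identity. So $R^ah_*\cE$ is a summand of $C$. Finally,
$$
H^l_{\mathfrak m_x}(C)=H^{l+a}_{T\cap h^{-1}(x)}(Z_{(x)},\cE)=0
\quad\text{for }l<c
$$
by \eqref{deep} and \ref{depth}.\qedhere
\end{step}
\end{proof}

A proper morphism may have no suitable hyperplane sections and no Lefschetz
operator. Duality and polarizations give a substitute.

\begin{prop}\label{proper}
For $a\geq0$, the sheaf $R^ah_*\cE$ is a summand of $Rh_*\gr_a^\chi(E)[-a]$, and
$$
\depth_xR^ah_*\cE\geq\max\bigl\{\min\{c,2\},\ c-a\bigr\}.
$$
\end{prop}
\begin{proof}
Put $E_b=H^bh_*E$. By \ref{mhm} (a), (b) and \ref{eigen}, there are equivariant
isomorphisms
$$
E_{-a}(w)\simeq H^{-a}h_*\D E\simeq\D E_a\simeq E_a(w+a).
$$
Hence $\gr_a^\chi(E_{-a})\simeq\gr_0^\chi(E_a)=R^ah_*\cE$. Since $E_{-a}[a]$ is a
summand of $h_*E$, the first assertion follows.

The bound $c-a$ follows from \eqref{push} and \eqref{formal}. For the other
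bound we may assume that $c\geq1$. Consider the decomposition of $E$ by strict
support. Let $E'$ be a term whose support has its generic point over $x$. After
localizing at $x$, the sheaf $\Phi(E')$ is supported in $h^{-1}(x)$ and has no
associated point there, so it is zero. We may therefore discard all such terms.

Let $z\in h^{-1}(x)$, and choose a local embedding near $z$. The point $z$ is not
the generic point of any strict support of $E$. So the underlying
$\mathcal D$-module has no non-zero germ at $z$ supported in $\overline{\{z\}}$,
and $\depth_zF_1E\geq1$. If $c\geq2$, the sequence
$$
0\to\cE\to(F_1E)^\chi\to(\Gr^F_1E)^\chi\to0
$$
gives $\depth_z(\Gr_1^FE)^\chi\geq1$. By \eqref{dr}, $\gr_a^\chi(E)[-a]$ is the
complex
$$
\cE\otimes{\textstyle\bigwedge^a}\mathcal T\to
(\Gr_1^FE)^\chi\otimes{\textstyle\bigwedge^{a-1}}\mathcal T\to\cdots
$$
starting in degree zero. Its depth at $z$ is therefore at least $\min\{c,2\}$. We
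conclude by the first assertion and \eqref{push}.
\end{proof}

The next lemma attaches a filtered mixed Hodge module to an adjoint line bundle.

\begin{lem}\label{cover}
Let $(Y,S+\Gamma)$ be a simple normal crossing pair, where $S$ is reduced,
$\lfloor\Gamma\rfloor=0$, and $S$ and $\Gamma$ have no common component. Let $D$
be a Cartier divisor such that $D-(K_Y+S+\Gamma)$ is semi-ample. Number the
strata $W_1,\dots,W_r$ in order of non-decreasing dimension, and let $\cI_k$ be
the radical ideal of $W_1\cup\dots\cup W_k$. Then, for suitable $m$ and $\chi$,
there is a filtration $M^0\supset\dots\supset M^r=0$ in $\bM(Y)$ with the
following properties.
\begin{itemize}
\item[(1)] $\Phi(M^0)\simeq\cO_Y(D)$, and this identifies $\Phi(M^k)$ with
$\cI_k(D)$. Moreover, $\cI_{k-1}/\cI_k\simeq\cO_{W_k}(-S_{W_k})$.
\item[(2)] $M^{k-1}/M^k$ is pure, and $\gr_a^\chi(M^{k-1}/M^k)[-a]$ is a locally
free sheaf on $W_k$ for every $a$.
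\end{itemize}
\end{lem}
\begin{proof}
We add to $\Gamma$ general members of base point free linear systems, with
coefficients less than one. By Bertini's theorem we may thus assume that
$D\sim_\R K_Y+S+\Gamma$. By \cite[Lemma 2.12]{fujino}, we may further assume
that $\Gamma$ is a $\Q$-divisor and that $D\sim_\Q K_Y+S+\Gamma$. The strata are
unchanged. Put $\mathcal N=\cO_Y(D-K_Y-S)$, and choose $m\geq2$ with
$\mathcal N^m\simeq\cO_Y(m\Gamma)$. Consider the flat $\mu_m$-cover
$$
\tau:\widehat Y=\Spec_Y\bigoplus_{i=0}^{m-1}\mathcal N^{-i}(\lfloor i\Gamma\rfloor)
\to Y,
$$
and put $\widehat S=\tau^{-1}(S)$ and $\widehat W_k=\tau^{-1}(W_k)$.

The divisor $\Gamma$ involves only coordinates which define neither $Y$ nor $S$.
So, \'etale locally, $(\widehat Y,\widehat S)$ is the product of a simple normal
crossing pair with the normalization of a hypersurface $u^m=\prod y_j^{m_j}$. This
normalization has quotient singularities. Hence each $\widehat W_k$ has quotient
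singularities, and $(\widehat Y,\widehat S)$ is \'etale locally the quotient of a
simple normal crossing pair by a finite group.

Let $n$ be the dimension of $Y$, viewed as a locally constant function, and let
$j:Y\setminus S\to Y$ be the inclusion. By \ref{mhm} (e), $j_!\Q^H[n]$ has an
increasing filtration whose $k$-th quotient is $\Q^H_{W_k}[\dim W_k]$. Apply
$\tau_*\D\tau^*$. By \ref{mhm} (d), each quotient goes to a pure Hodge module. So
$M^0=\tau_*\D\tau^*j_!\Q^H[n]$, where the shift is taken before dualizing, is an
object of $\bM(Y)$. It has a decreasing filtration with
$$
M^{k-1}/M^k=\tau_*\D\bigl(\Q^H_{\widehat W_k}[\dim W_k]\bigr).
$$
Property (2) follows from \ref{mhm} (d), since a maximal Cohen--Macaulay sheaf on
the smooth variety $W_k$ is locally free.

Taking invariants in \ref{mhm} (e), we identify $F_0\D(\tau^*j_!\Q^H[n])$ with
$\omega_{\widehat Y}(\widehat S)$ \'etale locally. These identifications are
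tautological on a dense open set, so they glue and commute with $\mu_m$. Thus
$$
F_0M^0=\tau_*\omega_{\widehat Y}(\widehat S)
=\bigoplus_{i=0}^{m-1}\omega_Y(S)\otimes\mathcal N^i(-\lfloor i\Gamma\rfloor).
$$
Let $\chi$ be the character of the term $i=1$. Then $\Phi(M^0)=\cO_Y(D)$, and in
the same way
$$
\Phi(M^{k-1}/M^k)=\omega_{W_k}\otimes\mathcal N|_{W_k}
\simeq\cO_{W_k}(D|_{W_k}-S_{W_k}).
$$
Suppose by induction that $\Phi(M^{k-1})=\cI_{k-1}(D)$. This sheaf maps onto a
line bundle on $W_k$, with kernel $\Phi(M^k)$. The ideal $\cI_{k-1}$ is trivial at
the generic point of $W_k$. So the kernel consists of the sections vanishing at
that point, that is, $\Phi(M^k)=\cI_k(D)$. This proves (1).
\end{proof}

We now relate the pairs in Theorem \ref{main} to simple normal crossing pairs. In
the semi log canonical case we write $\omega=K_Y+\Delta$.

\begin{lem}\label{res}
Let $Y$, $\omega$, and $L$ be as in {\rm Theorem \ref{main}}. There are a proper
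morphism $\rho:Y'\to Y$ from a simple normal crossing variety, a Cartier divisor
$P$, and effective $\R$-Cartier $\R$-divisors $S,A,\Gamma,\Theta$ supported in
one simple normal crossing divisor on $Y'$, with the following properties.
\begin{itemize}
\item[(1)] $S$ is reduced, $A$ is Cartier, and
$\lfloor\Gamma\rfloor=\lfloor\Theta\rfloor=0$. None of $A,\Gamma,\Theta$ shares a
component with $S$. Each stratum of $(Y',S)$ maps onto a stratum of the given
pair.
\item[(2)] $P+A-(K_{Y'}+S+\Gamma)\sim_\R\rho^*(L-\omega)$ and
$P+\Theta\sim_\R\rho^*L$.
\item[(3)] $\rho_*\cO_{Y'}(P)=\rho_*\cO_{Y'}(P+A)$, and $\cO_Y(L)$ is a summand
of this sheaf.
\end{itemize}
If $(Y,\Delta)$ is a simple normal crossing pair and $L$ is Cartier, we can take
$\rho=\mathrm{id}_Y$.
\end{lem}
\begin{proof}
For a quasi-log canonical pair, take $\rho$ and $B$ from Definition \ref{pairs},
and put
$$
P=\rho^*L,\quad S=B^{=1},\quad A=\lceil-B^{<1}\rceil,\quad
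\Gamma=\{B\},\quad\Theta=0.
$$
The same formulas with $\rho=\mathrm{id}_Y$ and $B=\Delta$ give the last
assertion.

Let $(Y,\Delta)$ be semi log canonical. By \cite[5.23]{kollar-book}, there is an
$S_2$ double cover of $Y$ which is \'etale in codimension one and whose
irreducible components are smooth in codimension one. The pulled back pair is
semi log canonical, its strata map onto strata, and $\cO_Y(L)$ is the invariant
part of the direct image of the pulled back divisorial sheaf. So we may assume
that $Y$ is simple normal crossing in codimension one.

By \cite{bv} (see also \cite[Section 10.4]{kollar-book}), there is a projective
birational morphism $\rho:Y'\to Y$ from a simple normal crossing variety with the
following properties. It is an isomorphism over the points of codimension one of
$Y$ and at the generic points of $\Sing Y'$. The exceptional divisors and the
strict transforms of the components of $\Delta$, and of $L$ if $L$ is not
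Cartier, form a simple normal crossing divisor.

Write $K_{Y'}+B=\rho^*(K_Y+\Delta)$; the coefficients of $B$ are at most one. If
$L$ is Cartier, put $P=\rho^*L$ and $\Theta=0$. Otherwise put
$P=\lfloor\rho^*L\rfloor$ and $\Theta=\{\rho^*L\}$. Let $S$ be the sum of the
components of $B^{=1}$ which do not occur in $\Theta$. The coefficients of
$B-S-\Theta$ are less than one, and they vanish along $S$. Put
$$
A=-\lfloor B-S-\Theta\rfloor\geq0,\qquad\Gamma=\{B-S-\Theta\}.
$$
Then (1) holds by Definition \ref{snc}, and (2) follows from
$S+\Gamma=B-\Theta+A$.

Along a non-exceptional divisor, $\Theta$ has coefficient zero and $B-S$ has
coefficient in $[0,1)$. So $A$ is exceptional. As $\cO_Y(L)$ is $S_2$, we get
$$
\rho_*\cO_{Y'}(P)\subset\rho_*\cO_{Y'}(P+A)\subset\cO_Y(L).
$$
If $L$ is Cartier, equality is clear. Otherwise let $u$ be a local section of
$\cO_Y(L)$. Considering a power of $u$, we see that its poles on each component
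of $Y'$ are bounded by $\rho^*L$, hence by $P$. It is regular at the generic
points of $\Sing Y'$. Since $Y'$ is $S_2$, it is a section of $\cO_{Y'}(P)$. This
proves (3).
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of {\rm Theorem \ref{main}}]
For (i) and (ii) we may assume that $X$ is affine and that $x\in f(Y)$, so that
$c(x)$ is finite. For (iii) we may assume that $V$ is affine. In both cases
$L-\omega$ is semi-ample. We use the notation of Lemma \ref{res}, and put
$\cF=\rho_*\cO_{Y'}(P+A)$. Since $\cO_Y(L)$ is a summand of $\cF$, it suffices to
prove the depth bounds and the first vanishing for $\cF$.

\setcounter{step}{0}
\begin{step}
We construct the filtration. Apply Lemma \ref{cover} to $(Y',S+\Gamma)$ and
$D=P+A$. Write $S_k=S_{W_k}$ and
$$
\cL_k=(\cI_{k-1}/\cI_k)(P+A)\simeq\cO_{W_k}\bigl((P+A)|_{W_k}-S_k\bigr).
$$
Let $N^k$ be the image of $H^0\rho_*M^k\to H^0\rho_*M^0$. Then $\Phi(N^k)$ is the
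subsheaf $\cF^k=\rho_*\bigl(\cI_k(P+A)\bigr)$ of $\cF$. By Lemma \ref{filt}, the
module $N^{k-1}/N^k$ is pure. Put
$$
\cG_k=\cF^{k-1}/\cF^k=\Phi(N^{k-1}/N^k).
$$
We apply Lemma \ref{filt} again, to $f$ and the filtration $N^\bullet$. It shows
that $R^qf_*\cF$ is an iterated extension of summands of the sheaves
\begin{equation}\label{pieces}
R^qf_*\cG_k\simeq\bigoplus_{a+b=q}R^ah_*R^bg_*\cG_k,
\end{equation}
where the isomorphism comes from \eqref{formal}. So it suffices to treat these
sheaves.
\end{step}

\begin{step}
We show that $\cG_k$ is a summand both of $R\rho_*\cL_k$ and of
$R\rho_*\cL_k(-A)$.

The natural inclusion $\cG_k\to\rho_*\cL_k$ is obtained by applying $\Phi$ to the
inclusion of the image of
$$
H^0\rho_*M^{k-1}\to H^0\rho_*(M^{k-1}/M^k).
$$
The target is pure, so this inclusion has a retraction. By \eqref{formal}, the
natural map $\cG_k\to R\rho_*\cL_k$ has a retraction too.

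The divisor $A$ contains no stratum of $(Y',S)$, and $\cI_k$ is radical. Hence
$\cI_k(P+A)\cap\cO_{Y'}(P)=\cI_k(P)$. By Lemma \ref{res} (3), it follows that
$$
\cF^k=\rho_*\bigl(\cI_k(P)\bigr)\quad\text{for all }k.
$$
So the map $\cG_k\to R\rho_*\cL_k$ factors through $R\rho_*\cL_k(-A)$. Its
retraction makes $\cG_k$ a summand of that complex as well.
\end{step}

\begin{step}
We bound the depth of $\cE=R^bg_*\cG_k$ on $Z$. Put $W=W_k$ and
$\phi=(g\circ\rho)|_W$. By \eqref{formal}, $\cE$ is a summand of $Rg_*\cG_k[b]$.
By Step 2, it is therefore a summand of $R\phi_*\cO_W(P|_W-S_k)[b]$. Grothendieck
duality shows that $R\mathcal Hom(\cE,\omega_Z^\bullet)$ is a summand of
$$
R\phi_*\cO_W(K_W+S_k-P|_W)[\dim W-b].
$$
By Lemma \ref{res} (2),
$$
(K_W+S_k-P|_W)-(K_W+S_k+\Theta|_W)\sim_\R-(\rho^*L)|_W,
$$
and this is $\phi$-semi-ample by our assumption on $g$. So Theorem \ref{known}
(i) applies to $(W,S_k+\Theta|_W)$. The strata of this pair are strata of
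$(Y',S)$. Hence the support of each $\mathcal Ext^j(\cE,\omega_Z^\bullet)$ is a
union of images under $g$ of strata of the given pair on $Y$. Lemma \ref{dual}
gives
$$
\depth_z\cE\geq c(x)\quad\text{for all }z\in h^{-1}(x).
$$
\end{step}

\begin{step}
We prove (i) and (ii). We have $\cE=\Phi(E)$ for the pure module
$E=H^bg_*(N^{k-1}/N^k)$, and $0\leq a\leq q$ in \eqref{pieces}. By Step 3,
Proposition \ref{proper} gives (ii), and Proposition \ref{proj} gives (i) when
$h$ is projective.

In the other case of (i), we take $\rho=\mathrm{id}_Y$, so that $N^k=M^k$. By
Proposition \ref{proper} and Lemma \ref{cover} (2), $R^qf_*\cG_k$ is a summand of
$Rf_*\mathcal V$ for a locally free sheaf $\mathcal V$ on $W_k$. Since $W_k$ is
smooth, $\depth_y\mathcal V\geq\dim\cO_{W_k,y}$ for $y\in W_k$. Now \eqref{push}
gives the bound $c(x)$.
\end{step}

\begin{step}
We prove (iii). By Step 2, $R^qf_*\cG_k$ is a summand of
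$R^q(f\circ\rho)_*\cL_k$. On $W=W_k$ we have
$$
(P+A)|_W-S_k-(K_W+\Gamma|_W)\sim_\R(\rho^*f^*H)|_W.
$$
Theorem \ref{known} (ii) shows that this sheaf is $\pi_*$-acyclic. By Step 1, so
is $\mathcal R=R^qf_*\cO_Y(L)$.

Under the additional assumptions, $c(x)\geq\dim V$ whenever $\pi(x)$ is closed.
So $\mathcal R$ is flat over $V$ by (i) and Lemma \ref{flat}. The projection
formula now gives
$$
R\pi_*(\mathcal R\otimes\pi^*\mathcal B)\simeq
R\pi_*\mathcal R\otimes^L\mathcal B\simeq\pi_*\mathcal R\otimes^L\mathcal B,
$$
and the last complex has no cohomology in positive degrees.\qedhere
\end{step}
\end{proof}

\section{Equidimensional families}\label{sec4}

An equidimensional morphism from a Cohen--Macaulay variety to a smooth variety is
flat. For semi log canonical pairs, a condition on the strata replaces the
Cohen--Macaulay assumption, and it also controls the cohomology. The fibers may
be non-reduced.

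\begin{thm}\label{family}
Let $(Y,\Delta)$ be a semi log canonical pair, and let $L$ be a divisor of the
kind allowed in {\rm Theorem \ref{main}}. Let $\psi:Y\to V$ be a morphism to a
smooth irreducible variety which is equidimensional on every stratum.
\begin{itemize}
\item[(i)] $\cO_Y(L)$ is flat over $V$. In particular, $\psi$ is flat.
\item[(ii)] Let $\psi=\pi\circ f$, where $f:Y\to X$ is projective and
$L-(K_Y+\Delta)$ is $f$-semi-ample. Then the sheaves $R^qf_*\cO_Y(L)$ are flat
over $V$ and commute with every base change $V'\to V$. For $\pi=\mathrm{id}_V$
they are locally free.
\item[(iii)] If moreover $\pi$ is projective and $L-(K_Y+\Delta)\sim_\R f^*H$
with $H$ $\pi$-ample, then on every scheme theoretic fiber $f_v:Y_v\to X_v$ we
have
$$
H^p\bigl(X_v,R^qf_{v*}(\cO_Y(L)|_{Y_v})\bigr)=0\quad\text{for }p>0.
$$
\end{itemize}
\end{thm}
\begin{proof}
The flatness assertions follow from Lemma \ref{flat} and Theorem \ref{main} (i),
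applied to $\mathrm{id}_Y$ and to $f$, with $g=\mathrm{id}_Y$.

For base change we may assume that $X$, $V$, and $V'$ are affine. The \v Cech
complex computing $Rf_*\cO_Y(L)$ is then a bounded complex of flat
$\cO_V$-modules with flat cohomology. So its cohomology commutes with tensor
products over $\cO_V$. This proves (ii). Assertion (iii) follows from (ii) and
Theorem \ref{main} (iii), with $\mathcal B$ the residue field of $v$.
\end{proof}

\section{Calabi--Yau fibrations and canonical models}\label{sec5}

In this section we use the freedom to choose $g$. The choice $g=f$ gives the
following result.

\begin{cor}\label{cy}
In the setting of {\rm Theorem \ref{main}}, assume that $-L$ is $f$-semi-ample.
Then
$$
\depth_xR^qf_*\cO_Y(L)\geq
\inf\{\dim\cO_{f(W),x}\mid W\text{ a stratum},\ x\in f(W)\}.
$$
In particular, if every stratum dominates $X$, then the sheaves $R^qf_*\cO_Y(L)$
are maximal Cohen--Macaulay or zero.
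\end{cor}
\begin{proof}
Apply Theorem \ref{main} (i) with $h=\mathrm{id}_X$.
\end{proof}

For example, this applies to $R^qf_*\cO_Y$ whenever $-(K_Y+\Delta)$ is
$f$-semi-ample. The morphism $f$ need not be projective or equidimensional.

For the application to canonical models we need an elementary lemma.

\begin{lem}\label{serre}
Let $h:Z\to X$ be projective, let $\mathcal A$ be an $h$-ample line bundle, and
let $x\in X$. Then, for $m\gg0$,
$$
\depth_xh_*\mathcal A^m=\inf_{h(z)=x}\depth\cO_{Z,z}.
$$
\end{lem}
\begin{proof}
Localize at $x$, and let $K$ be the Koszul cochain complex on generators of
$\mathfrak m_x$. The left side is the least $i$ with
$H^i(K\otimes h_*\mathcal A^m)\neq0$. The right side is the least $i$ with
$\mathcal H^i(h^*K)\neq0$. By Serre's theorems, for $m\gg0$ we have
$$
H^i(K\otimes h_*\mathcal A^m)=h_*\bigl(\mathcal H^i(h^*K)\otimes\mathcal A^m\bigr),
$$
and this is non-zero exactly when $\mathcal H^i(h^*K)$ is.
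\end{proof}

\begin{thm}\label{pluri}
Let $f:Y\to X$ be a proper morphism from a smooth irreducible variety. Assume that
$Y$ is birational over $X$ to a variety $Y_0$ with terminal singularities such
that $f_0:Y_0\to X$ is projective and $K_{Y_0}$ is $f_0$-semi-ample. Let
$h:Z\to X$ be the relative canonical model, and let $x\in X$. Then
$$
\depth_xR^qf_*\omega_Y\ \geq\ \inf_{h(z)=x}\dim\cO_{Z,z}\ \geq\
\depth_xf_*\omega_Y^{\otimes m}
$$
for all $q$ and all sufficiently large and divisible $m$.
\end{thm}
\begin{proof}
Terminal singularities are rational, so
$R^qf_*\omega_Y\simeq R^qf_{0*}\cO_{Y_0}(K_{Y_0})$. The natural morphism
$g:Y_0\to Z$ has $g_*\cO_{Y_0}=\cO_Z$ and $K_{Y_0}\sim_\Q g^*A$ for an $h$-ample
$\Q$-Cartier $\Q$-divisor $A$. Hence $-K_{Y_0}$ is $g$-semi-ample. The first
inequality is Theorem \ref{main} (i) for $(Y_0,0)$ and $L=K_{Y_0}$. For
sufficiently divisible $m$ we have $f_*\omega_Y^{\otimes m}\simeq h_*\cO_Z(mA)$,
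so the second inequality follows from Lemma \ref{serre}.
\end{proof}

Thus, if $X$ is smooth and irreducible and the canonical model is equidimensional
over $X$, then all the sheaves $R^qf_*\omega_Y$ are locally free.

\begin{rem}\label{sharp}
Let $(Y,\Delta)$ be kawamata log terminal, let $f:Y\to X$ be any projective
morphism, and take $g=\mathrm{id}_Y$. Then $Y$ is Cohen--Macaulay. By Lemma
\ref{serre}, equality holds in Theorem \ref{main} (i) at any given $x$, for $q=0$
and $L$ a high multiple of an $f$-ample divisor. For the blow-up of a point on a
smooth variety of dimension at least two, this depth is one. So the assumption
that $-L$ is $g$-semi-ample cannot be dropped.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ah} V.~Alexeev, C.~D.~Hacon, Non-rational centers of log canonical
singularities, J. Algebra {\bf 369} (2012), 1--15.

\bibitem{ambro} F.~Ambro, Quasi-log varieties, Proc. Steklov Inst. Math.
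{\bf 240} (2003), 214--233.

\bibitem{bv} E.~Bierstone, F.~Vera Pacheco, Resolution of singularities of pairs
preserving semi-simple normal crossings, RACSAM {\bf 107} (2013), 159--188.

\bibitem{ccm} T.~O.~M.~Chan, Y.-J.~Choi, S.~Matsumura, Injectivity theorems for
higher direct images under proper K\"ahler morphisms on snc spaces,
arXiv:2409.14100.

\bibitem{dubois} P.~Du Bois, Complexe de de Rham filtr\'e d'une vari\'et\'e
singuli\`ere, Bull. Soc. Math. France {\bf 109} (1981), 41--81.

\bibitem{fujino} O.~Fujino, Vanishing theorems, arXiv:1202.4200, version 1.32.

\bibitem{fujino-slc} O.~Fujino, Fundamental theorems for semi log canonical
pairs, Algebr. Geom. {\bf 1} (2014), 194--228.

\bibitem{fujino-an} O.~Fujino, Vanishing theorems for projective morphisms
between complex analytic spaces, arXiv:2205.14801.

\bibitem{ffs} O.~Fujino, T.~Fujisawa, M.~Saito, Some remarks on the
semipositivity theorems, Publ. RIMS {\bf 50} (2014), 85--112; arXiv:1302.6180.

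\bibitem{fl} O.~Fujino, H.~Liu, Quasi-log canonical pairs are Du Bois,
J. Algebraic Geom. {\bf 31} (2022), 105--112.

\bibitem{ks} S.~Kebekus, C.~Schnell, Extending holomorphic forms from the regular
locus of a complex space to a resolution of singularities, J. Amer. Math. Soc.
{\bf 34} (2021), 315--368.

\bibitem{kollar1} J.~Koll\'ar, Higher direct images of dualizing sheaves I,
Ann. of Math. {\bf 123} (1986), 11--42.

\bibitem{kollar2} J.~Koll\'ar, Higher direct images of dualizing sheaves II,
Ann. of Math. {\bf 124} (1986), 171--202.

\bibitem{kollar-book} J.~Koll\'ar, {\em Singularities of the minimal model
program}, Cambridge Tracts in Math. {\bf 200}, Cambridge Univ. Press, 2013.

\bibitem{kk} J.~Koll\'ar, S.~J.~Kov\'acs, Higher direct images of dualizing
sheaves III, arXiv:2508.16507.

\bibitem{kovacs} S.~J.~Kov\'acs, A characterization of rational singularities,
Duke Math. J. {\bf 102} (2000), 187--191.

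\bibitem{murayama} T.~Murayama, Injectivity theorems and cubical descent for
schemes, stacks, and analytic spaces, arXiv:2406.10800.

\bibitem{park} S.~G.~Park, Du Bois complex and extension of forms beyond rational
singularities, arXiv:2311.15159.

\bibitem{saito1} M.~Saito, Modules de Hodge polarisables, Publ. RIMS {\bf 24}
(1988), 849--995.

\bibitem{saito2} M.~Saito, Mixed Hodge modules, Publ. RIMS {\bf 26} (1990),
221--333.

\bibitem{saito3} M.~Saito, Mixed Hodge complexes on algebraic varieties,
Math. Ann. {\bf 316} (2000), 283--331.

\bibitem{takegoshi} K.~Takegoshi, Higher direct images of canonical sheaves
tensorized with semi-positive vector bundles by proper K\"ahler morphisms,
Math. Ann. {\bf 303} (1995), 389--416.

\end{thebibliography}

\end{document}
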